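\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Oddomorphisms, Lift-Minors, and Folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kristj\'ansson proved that if a graph $F$ has an oddomorphism to a graph $G$, then $G$ is a split-off minor of $F$. He asked whether $G$ must be a lift-minor of $F$, that is, whether parallel edges can be avoided along the way. We show that it must. In fact, $G$ can be obtained through simple graphs by deletions, contractions and \emph{zips}, where a zip deletes the edges of a path of length two and identifies its ends. This relation is strictly more restrictive than the lift-minor relation, and it is also forced by every locally surjective homomorphism. We then show that, for oddomorphisms, contractions are not needed at all if zips are replaced by folds, which identify two vertices at distance two. Thus a class closed under subgraphs and disjoint unions is homomorphism distinguishing closed as soon as it is closed under folds, or under contractions and zips. Finally, we show that in the original theorem all contractions can be performed before any path is split off.
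\end{abstract}

\section{Introduction}
Many relaxations of graph isomorphism can be described by counting homomorphisms. For a class $\F$ of graphs, write $X\equiv_\F Y$ if every member of $\F$ has equally many homomorphisms to $X$ and to $Y$. This relation is isomorphism when $\F$ contains all graphs~\cite{Lovasz}. It is equivalence in $(k+1)$-variable counting logic for the graphs of treewidth at most $k$~\cite{Dvorak}, and it is quantum isomorphism for the planar graphs~\cite{MR}.

To compare such relations, Roberson~\cite{Roberson} called a class $\F$ \emph{homomorphism distinguishing closed}, or \emph{h.d.\ closed}, if adding any further graph to $\F$ makes $\equiv_\F$ strictly finer. The main tool for proving this property is the construction of Cai, F\"urer, and Immerman~\cite{CFI}. Roberson showed that homomorphism counts from $F$ separate the two CFI graphs of a connected graph $G$ exactly when $F$ has a \emph{weak oddomorphism} to $G$ (Definition~\ref{def:oddo}), and he deduced the following criterion.

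\begin{theorem}[Theorem 6.2 in \cite{Roberson}]\label{thm:roberson}
If a class of graphs is closed under weak oddomorphisms, disjoint unions, and passing to connected components, then it is h.d.\ closed.
\end{theorem}

Hence every containment relation that is forced by oddomorphisms yields h.d.\ closed classes, and a more restrictive relation yields more of them. The Strong Roberson Conjecture predicted that closure under minors and disjoint unions is sufficient. Kristj\'ansson showed that oddomorphisms do not force minors~\cite{Kri}, and he later refuted both the conjecture and its analogue for immersions~\cite{KriCounter}. He also showed that the two relations together are enough. Call $G$ a \emph{split-off minor} of $F$ if it arises from $F$ by deletions, contractions, and splitting off paths of length two, where parallel edges are retained at every step.

\begin{theorem}[Theorem 6 in \cite{Kri}]\label{thm:kri}
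The target of an oddomorphism is a split-off minor of its source.
\end{theorem}

Parallel edges play a central role in the proof. Large parts of $F$ are contracted to single vertices, and many paths are then routed through these vertices. If parallel edges are merged as soon as they appear, the same operations define the \emph{lift-minor} relation of Golovach, Paulusma, Kami\'nski, and Thilikos~\cite{GPKT}. The two relations differ~\cite[Section~5]{Kri}, which led to the following question.

\begin{question}[Section 7 in \cite{Kri}]\label{q:lift}
Is the target of an oddomorphism always a lift-minor of its source?
\end{question}

There has been considerable progress on neighbouring problems. Neuen and Seppelt~\cite{NS} proved that a number of particular minor closed classes are h.d.\ closed, and Ga\l{}\k{a}zka and Wdowicka~\cite{GW} did so for the $K_{2,t}$-minor-free graphs. Oddomorphisms to large cliques are now known to force large clique immersions~\cite{JMQY} and large clique minors~\cite{Weak}; the latter result settles the Weak Roberson Conjecture. For $n\geq 8$, \v{C}ert\'ik~\cite{Certik} found the least order of a $K_n$-minor-free graph with an oddomorphism to $K_n$. For arbitrary targets, we know of no improvement of Theorem~\ref{thm:kri}, and the authors of~\cite{Weak} point to the need for new general conditions that make a class h.d.\ closed.

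Our first result answers Question~\ref{q:lift} positively, with a stronger conclusion and for a wider family of maps. To \emph{zip} a path $avb$ is to delete its two edges and identify $a$ with $b$. A \emph{zip-minor} is obtained by deletions, contractions, and zips, all performed on simple graphs.

\begin{theorem}\label{thm:zip}
If a graph $F$ has a weak oddomorphism or a locally surjective homomorphism to a graph $G$, then $G$ is a zip-minor of $F$. In particular, $G$ is a lift-minor of $F$.
\end{theorem}

The gain over lift-minors can be very large. Every graph is a lift-minor of some $K_{3,n}$, whereas every zip-minor of $K_{3,n}$ has a vertex cover of size at most three (Proposition~\ref{prop:strict}).

Our second result dispenses with contractions. To \emph{fold} two non-adjacent vertices with a common neighbour is to identify them. Unlike a zip, a fold keeps an edge to the common neighbour. This operation was studied by Cook and Evans~\cite{CE}, and a restricted form of it underlies the bipartite minors of Chudnovsky, Kalai, Nevo, Novik, and Seymour~\cite{CKNNS}.

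\begin{theorem}\label{thm:fold}
If a graph $F$ has a weak oddomorphism to a graph $G$, then $G$ can be obtained from $F$ by deletions and folds.
\end{theorem}

Here parity is essential: the covering map $C_6\to C_3$ is locally surjective, but deletions and folds preserve bipartiteness. Theorem~\ref{thm:fold} gives a criterion for h.d.\ closedness that does not require the class to be minor closed.

Our third result strengthens Theorem~\ref{thm:kri} in another direction. The proof in~\cite{Kri} alternates between splitting off and contracting an unbounded number of times. We show that one round of each is enough.

\begin{theorem}\label{thm:static}
Let $\varphi:F\to G$ be an oddomorphism. There is a set $T$, consisting of one odd vertex from each fibre of $\varphi$, such that $G$ is immersed, with $T$ as its set of branch vertices, in the multigraph obtained from $F$ by contracting each component of $F-T$ to a vertex.
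\end{theorem}

The three theorems are proved in Sections~\ref{sec:zip}, \ref{sec:fold}, and~\ref{sec:static}. Section~\ref{sec:app} derives the consequences for h.d.\ closed classes.

\section{Preliminaries}
\subsection{Operations on Graphs}
Graphs are finite and simple, except where we explicitly speak of multigraphs. A set $K\subseteq V(F)$ is \emph{connected} if it is non-empty and $F[K]$ is connected. We write $N(K)$ for the set of vertices outside $K$ that have a neighbour in $K$. A \emph{deletion} removes a vertex or an edge.

To \emph{identify} a set $S$ of vertices is to replace it by one vertex with neighbourhood $N(S)$. Contracting an edge identifies its ends. \emph{Splitting off} a path $avb$ deletes $av$ and $vb$, and adds the edge $ab$ if it is absent. A \emph{lift-minor} is obtained by deletions, contractions, and splitting off.

\begin{definition}
A graph $G$ is a \emph{zip-minor} of $F$ if it can be obtained from $F$ by deletions, contractions, and zips. We say that $F$ \emph{folds down} to $G$ if $G$ can be obtained from $F$ by deletions and folds.
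\end{definition}

Zipping $avb$ is the same as splitting it off and then contracting $ab$. Thus every zip-minor is a lift-minor.

When folding down, we may identify any set of vertices with a common neighbour, since edges inside the set can be deleted first. In particular, a zip can be carried out by a fold and deletions. Also, given a subtree of $F$, we may identify the tree-neighbours of each of its vertices in turn. This turns each of the two colour classes of the tree into a single vertex, and we call it \emph{flattening} the tree. Flattening a one-vertex tree has no effect.

A graph $G$ is \emph{immersed} in a multigraph if the latter has distinct \emph{branch vertices} $t_y$ for $y\in V(G)$ and pairwise edge-disjoint paths joining $t_y$ to $t_w$ for $yw\in E(G)$.

\subsection{Oddomorphisms and Lifts}
Let $\varphi:F\to G$ be a homomorphism. We write $F_y=\varphi^{-1}(y)$ for the \emph{fibre} of $y$, and say that a vertex or edge of $F$ lies \emph{over} its image.

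\begin{definition}[Roberson~\cite{Roberson}, as formulated in~\cite{Kri}]\label{def:oddo}
The homomorphism $\varphi$ is an \emph{oddomorphism} if the vertices of $F$ can be labelled \emph{odd} or \emph{even} so that
\begin{enumerate}[(i)]
\item every fibre contains an odd number of odd vertices, and
\item for every $yw\in E(G)$ and $x\in F_y$, the number of neighbours of $x$ in $F_w$ has the parity given by the label of $x$.
\end{enumerate}
It is a \emph{weak oddomorphism} if it restricts to an oddomorphism from a subgraph of $F$ to $G$.
\end{definition}

A vertex $x\in F_y$ \emph{sees} $w$ if it has a neighbour in $F_w$, and it is \emph{full} if it sees every neighbour of $y$. The map $\varphi$ is \emph{locally surjective} if it is surjective and every vertex of $F$ is full. If all fibres have size $l\geq 1$ and the edges over each $yw\in E(G)$ form a perfect matching between $F_y$ and $F_w$, then $F$ is an \emph{$l$-lift} of $G$. In a lift, a walk of $G$ starting at $y$ lifts to a unique walk starting at any given vertex of $F_y$.

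The next lemma is the simple-graph version of the reduction used to prove Theorem~\ref{thm:kri}. It is noted in~\cite[Section~7]{Kri}, and a similar merging step appears in~\cite{JMQY}. We give the proof in order to record which operations it uses.

\begin{lemma}\label{lem:reduce}
Let $\varphi:F\to G$ be an oddomorphism, where $G$ is connected and has an edge. Then deletions and zips turn $F$ into a connected $l$-lift of $G$ with $l$ odd.
\end{lemma}
\begin{proof}
Suppose that a vertex $v$ has two neighbours $a,b$ in the same fibre. Zip $avb$, and delete the edges from the new vertex to the other common neighbours of $a$ and $b$. The neighbourhood of the new vertex is then the symmetric difference of those of $a$ and $b$. Keep it in their fibre and label it with the sum of their parities. Both conditions of Definition~\ref{def:oddo} are preserved.

Repeat this until no such $v$ exists. The even vertices are now isolated, and we delete them. Each odd vertex has exactly one neighbour in each adjacent fibre. As $G$ is connected, we are left with a lift whose fibres have odd size. Its components are lifts of $G$, and at least one of them has fibres of odd size.
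\end{proof}

\section{Oddomorphisms Force Zip-Minors}\label{sec:zip}
By Lemma~\ref{lem:reduce}, the difficulty lies in lifts. Instead of choosing the branch vertices in advance, we let one vertex, the \emph{hub}, absorb other vertices one at a time. Zips at the hub repair the damage before a parallel edge is ever needed. The process maintains the following structure.

\begin{definition}
A \emph{hub structure} over $G$ consists of a graph $H$, a vertex $h$ of $H$, and a homomorphism $\psi:H-h\to G$ such that, with fullness taken with respect to $\psi$,
\begin{enumerate}[(H1)]
\item every fibre of $\psi$ contains a full vertex, and
\item every vertex of $H-h$ that is not full is adjacent to $h$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:start}
Let $\varphi:F\to G$ be locally surjective, and let $h$ lie in a fibre with at least two vertices. Then $F$, $h$, and the restriction of $\varphi$ to $F-h$ form a hub structure.
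\end{lemma}
\begin{proof}
Let $w=\varphi(h)$ and choose $x^*\in F_w\setminus\{h\}$. A vertex that is not full in $F-h$ had $h$ as its only neighbour in $F_w$. This gives (H2). It also shows that $x^*$ remains full, as does every vertex over a non-neighbour of $w$. If $y$ is adjacent to $w$, then $x^*$ has a neighbour in $F_y$, and this neighbour remains full. This gives (H1).
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $(H,h,\psi)$ be a hub structure over $G$ in which some vertex of $H-h$ is not full. Then a zip-minor of $H$ with fewer vertices carries a hub structure over $G$.
\end{lemma}
\begin{proof}
Let $x$ be a vertex that is not full, and let $w=\psi(x)$. By (H1), there is a full vertex $x^*\neq x$ over $w$. By (H2), $hx$ is an edge. Contract it, keep the name $h$ for the new vertex, and call the resulting graph $H'$. Then $H'-h=H-\{h,x\}$, and we use the restriction of $\psi$ to this graph. Any vertex that has ceased to be full was adjacent to $x$, and so it is now adjacent to $h$. Hence (H2) holds in $H'$.

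Let $Y$ be the set of vertices of $G$ whose fibre has no full vertex in $H'$. For $y\in Y$, choose a vertex $a_y$ over $y$ that was full in $H$. Since only $x$ has been removed, $w$ is a neighbour of $y$, and it is the only neighbour of $y$ that $a_y$ does not see in $H'$. As $x^*$ is full, it has a neighbour $b_y$ over $y$. The vertex $b_y$ sees $w$ in $H'$, so $b_y\neq a_y$. Neither $a_y$ nor $b_y$ is full in $H'$, because $y\in Y$. By (H2), $a_yhb_y$ is therefore a path in $H'$.

These paths meet only in $h$. Zip all of them, and map the vertex formed from $a_y$ and $b_y$ to $y$. Only edges at $h$ are deleted, and only vertices of a common fibre are identified. Hence the new vertex over $y$ sees everything that $a_y$ or $b_y$ saw, so it is full. Every other vertex apart from $h$ sees the same vertices of $G$ as in $H'$ and keeps its edge to $h$ if it had one. Thus (H1) and (H2) both hold.
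\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zip}]
First let $\varphi:F\to G$ be locally surjective. We use induction on $|V(F)|$. If every fibre is a single vertex, then $\varphi$ is an isomorphism. Otherwise Lemma~\ref{lem:start} gives a hub structure on $F$. Apply Lemma~\ref{lem:absorb} until all vertices other than the hub are full, and then delete the hub. The result is a zip-minor of $F$ with fewer vertices and a locally surjective homomorphism to $G$, so the induction hypothesis applies.

Now let $\varphi$ be a weak oddomorphism. After deletions it is an oddomorphism. It restricts to an oddomorphism over each component of $G$, and we treat the components separately. For a one-vertex component, keep one vertex of its fibre. For any other component, Lemma~\ref{lem:reduce} produces a lift, whose projection is locally surjective.
\end{proof}

In particular, every lift of $G$ contains $G$ as a zip-minor, whatever the parity of its fibres.

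\section{Folds Make Contractions Unnecessary}\label{sec:fold}
In this section we prove Theorem~\ref{thm:fold}. Flattening a tree produces two hubs rather than one, and two vertices attached to different hubs cannot be folded together. We will either merge the hubs by means of an odd cycle, or use a majority argument to ensure that each fibre is attached to only one of them.

We start with the folding procedure of Stallings~\cite{Stallings}.

\begin{lemma}\label{lem:stallings}
Let $L\to G$ be locally surjective, with $G$ connected. Folds within fibres turn $L$ into a lift of $G$. If some fibre of $L$ is a single vertex, this lift is a copy of $G$.
\end{lemma}
\begin{proof}
Fold two vertices of a common fibre with a common neighbour for as long as possible. The map stays locally surjective, and at the end each vertex has exactly one neighbour in each adjacent fibre. Since $G$ is connected, all fibres then have the same size.
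\end{proof}

In Lemmas~\ref{lem:sat}--\ref{lem:majority}, $G$ is a connected graph with an edge, and $F$ is a connected $l$-lift of $G$ with $l\geq 2$ and projection $\varphi$.

\subsection{Sparing Sets}
A set $K\subseteq V(F)$ is \emph{sparing} if over every edge of $G$ there is an edge of $F-K$. Subsets of sparing sets are sparing, and a sparing set contains no whole fibre. Given a sparing set $K$, call $y\in V(G)$ \emph{saturated} if $F_y\setminus K\subseteq N(K)$. Let $L_K$ be obtained from $F-K$ by identifying $F_y\setminus K$ for each saturated $y$. It inherits a homomorphism to $G$.

\begin{lemma}\label{lem:sat}
Let $K$ be a connected sparing set.
\begin{enumerate}[(a)]
\item If $x\in N(K)$ and $K\cup\{x\}$ is not sparing, then $\varphi(x)$ is saturated.
\item Every vertex of $L_K$ is full, except possibly the vertices of $N(K)$ over unsaturated vertices.
\item If all of $N(K)$ lies over saturated vertices, then folds within fibres turn $L_K$ into a copy of $G$. In particular, this holds if $K$ is a maximal connected sparing set.
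\end{enumerate}
\end{lemma}
\begin{proof}
In (a), put $y=\varphi(x)$. There is an edge $yw$ such that the only edge of $F-K$ over it contains $x$. So for every other vertex of $F_y\setminus K$, its neighbour in $F_w$ lies in $K$.

In (b), the vertex over a saturated $y$ is full because $K$ is sparing, and a vertex outside $K\cup N(K)$ has lost no neighbour.

In (c), the map $L_K\to G$ is locally surjective by (b). Since $F$ is connected, $N(K)$ is non-empty, so some vertex is saturated and Lemma~\ref{lem:stallings} applies. The last assertion follows from (a).
\end{proof}

It remains to carry out the identifications that define $L_K$ by folds. This is immediate for bipartite $G$.

\begin{lemma}\label{lem:bip}
Suppose that $G$ is bipartite, and let $c\in V(F)$. Then folds alone turn $F$ into a graph containing a copy of $G$ in which each $y\in V(G)$ is represented by a vertex formed from a subset of $F_y\setminus\{c\}$.
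\end{lemma}
\begin{proof}
Since $l\geq 2$, the set $\{c\}$ is sparing. Extend it to a maximal connected sparing set $K$, and flatten a spanning tree of $F[K]$. The colour classes of this tree lie over opposite sides of $G$, so they are independent, and for each $y$ the vertices of $F_y\cap N(K)$ now have a common neighbour. We can therefore form $L_K$ by folds and apply Lemma~\ref{lem:sat}(c).
\end{proof}

\subsection{Merging the Hubs Along an Odd Cycle}

\begin{lemma}\label{lem:enclosed}
Suppose that some connected sparing set contains an odd cycle $Z$ and all neighbours of some vertex $d$ of $Z$. Then $F$ folds down to $G$.
\end{lemma}
\begin{proof}
Extend the set to a maximal connected sparing set $K$. Let $z_1,z_2$ be the neighbours of $d$ on $Z$, and take a spanning tree $T$ of $F[K]$ containing every edge of $Z$ except $dz_2$. Identify the $T$-neighbours of $d$, which include $z_1$ but not $z_2$. This glues the components of $T-d$ into a tree $T'$. The path $Z-d$ has odd length, so $z_1$ and $z_2$ lie in different colour classes of $T'$.

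Flatten $T'$. Both resulting vertices are adjacent to $d$, so we may identify them. Since $d$ has no neighbour outside $K$, the new vertex is adjacent to all of $N(K)$. We can now form $L_K$ and apply Lemma~\ref{lem:sat}(c).
\end{proof}

For odd $l$, a much weaker assumption is sufficient.

\begin{lemma}\label{lem:cycle}
Suppose that $l$ is odd, and that $F$ has an odd cycle $Z$ with a vertex $c$ such that $V(Z)\setminus\{c\}$ is sparing. Then $F$ folds down to $G$.
\end{lemma}
\begin{proof}
We may assume that Lemma~\ref{lem:enclosed} does not apply. Let $K$ be maximal among the connected sparing sets that contain $V(Z)\setminus\{c\}$ but not $c$. Flatten a spanning tree of $F[K]$ that contains the path $Z-c$. Both resulting vertices are adjacent to $c$, and identifying them gives a vertex adjacent to all of $N(K)$. Hence $F$ folds down to $L_K$.

By Lemma~\ref{lem:sat}(a), every vertex of $N(K)\setminus\{c\}$ lies over a saturated vertex. If $y=\varphi(c)$ is saturated too, Lemma~\ref{lem:sat}(c) finishes the proof. So assume that it is not. Then $K\cup\{c\}$ is sparing, and
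\[
X=F_y\setminus(K\cup\{c\})
\]
is non-empty and disjoint from $N(K)$. Moreover, some vertex of $G$ is saturated. Otherwise $N(K)=\{c\}$, and Lemma~\ref{lem:enclosed} would apply to $K\cup\{c\}$ with any vertex of $Z-c$ as $d$.

For a component of $G-y$ with vertex set $R$, let $G_R=G[R\cup\{y\}]$. We will identify $X$ to a vertex $t$ and produce, for each $R$, a copy of $G_R$ in which $t$ represents $y$ and all other vertices lie over $R$. The union of these copies is a copy of $G$.

First suppose that $R$ contains a saturated vertex. By Lemmas~\ref{lem:sat}(b) and~\ref{lem:stallings}, the part of $L_K$ over $R$ folds to a copy of $G[R]$. Every vertex of $X$ is full, so it extends this copy to a copy of $G_R$. There is at least one such $R$, and it contains a neighbour of $y$. Thus the vertices of $X$ now have a common neighbour, and we identify them to form $t$.

Now suppose that $R$ contains no saturated vertex. Then no vertex of $N(K)$ lies over $R$. The matchings of $F$ show that the sets $F_z\setminus K$ with $z\in R$ all have the same size $\lambda$. If $z\in R$ is adjacent to $y$, the matching over $yz$ maps $X$ into $F_z\setminus K$, and it maps $F_z\setminus K$ into $X\cup\{c\}$. Hence $|X|\leq\lambda\leq|X|+1$, which leaves two cases.
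\begin{itemize}
\item Suppose that $2|X|>\lambda$. Root a spanning tree of $G_R$ at $y$ and put $X_y=X$. For a vertex $z$ with parent $p$, let $X_z=N(X_p)\cap F_z$. Each $X_z$ is a subset of $F_z\setminus K$ of size $|X|$. Once $X_p$ has been identified, $X_z$ has a common neighbour, so we can identify each of these sets in turn. For any edge $zz'$ of $G_R$ with $z'\in R$, the sets $N(X_z)\cap F_{z'}$ and $X_{z'}$ each contain more than half of $F_{z'}\setminus K$, so they meet. The identified sets therefore form a copy of $G_R$.

\item Suppose that $|X|=1$ and $\lambda=2$. The part of $F-K$ over $G_R$ is then a $2$-lift of $G_R$, with fibre $\{t,c\}$ over $y$. Hence the part of $F[K]$ over $G_R$ is an $(l-2)$-lift of $G_R$.

Suppose that $G_R$ has an odd cycle. Its preimage in the latter lift is $2$-regular and has odd order, so it contains an odd cycle. That cycle has a vertex over $R$, all of whose neighbours lie in $K$. Then Lemma~\ref{lem:enclosed} applies, contrary to our assumption.

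So $G_R$ is bipartite. If the $2$-lift is disconnected, its component containing $t$ is the required copy. If it is connected, apply Lemma~\ref{lem:bip} to it and the vertex $c$. The resulting copy of $G_R$ represents $y$ by $t$.
\end{itemize}
Apart from the identification of $X$, the folds made for $R$ identify vertices over $R$ with each other or with $c$. They do not affect the parts of the graph used for the other components. Deleting everything outside the copies now leaves $G$.
\end{proof}

\subsection{A Majority Argument}

\begin{lemma}\label{lem:majority}
Suppose that $l$ is odd, that $G$ is not bipartite, and that $F$ has no odd cycle as in Lemma~\ref{lem:cycle}. Then $F$ folds down to $G$.
\end{lemma}
\begin{proof}
Write $l=2j+1$, so that $j\geq1$, and fix a vertex $v_0$ of $F$. Let $K$ be any connected sparing set containing $v_0$. By assumption, $F[K]$ is bipartite and no vertex of $N(K)$ has neighbours in both of its colour classes. So there is a unique way to give each vertex of $K\cup N(K)$ a \emph{sign} $\pm1$ such that $v_0$ is positive and every edge meeting $K$ has ends of opposite signs. By uniqueness, these signs do not change when $K$ is enlarged to another connected sparing set.

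Let $S_y^\eps$ be the set of vertices of sign $\eps$ in $F_y\cap(K\cup N(K))$, and let $K_y^\eps=K\cap S_y^\eps$. We grow $K$ from $\{v_0\}$ while maintaining the following condition.
\begin{quote}
$(\ast)$\quad For all adjacent $y,w\in V(G)$ and each sign $\eps$, at most $j$ edges over $yw$ have an end in $K_y^\eps\cup K_w^{-\eps}$.
\end{quote}
It holds for $\{v_0\}$. It also implies that at most $2j<l$ edges over $yw$ meet $K$, so that $K$ is sparing.

Whenever $S_y^\eps\not\subseteq K$ and $|S_y^\eps|\leq j$ for some $y$ and $\eps$, we add all of $S_y^\eps$ to $K$. An edge over $yw$ with an end in $K_w^{-\eps}$ has its other end in $S_y^\eps$. Hence, after the step, the edges counted in $(\ast)$ for $y,w,\eps$ are exactly the $|S_y^\eps|\leq j$ edges over $yw$ that meet $S_y^\eps$. The counts not involving $K_y^\eps$ are unchanged. So the enlarged set is connected and satisfies $(\ast)$.

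From now on, $K$ is the set at which this process stops. Call $y\in V(G)$ \emph{decided} if $F_y$ meets $N(K)$. Since $F$ is connected, some vertex is decided. If $F_y\cap N(K)$ contains a vertex of sign $\eps$, then $|S_y^\eps|>l/2$, because the process has stopped. So for decided $y$, all vertices of $F_y\cap N(K)$ have the same sign $\eps_y$. Put $S_y=S_y^{\eps_y}$.

Flatten a spanning tree of $F[K]$. For each decided $y$, the set $F_y\cap N(K)$ now has a common neighbour, and we identify it to a vertex $t_y$. Delete what remains of $K$, and call the resulting graph $L$. The map $L\to G$ is locally surjective. Indeed, vertices outside $K\cup N(K)$ are full. For decided $y$ and a neighbour $w$ of $y$, at least $j+1$ edges over $yw$ meet $S_y$. By $(\ast)$, at most $j$ of them meet $K$, so $t_y$ sees $w$.

By Lemma~\ref{lem:stallings}, $L$ folds to an $l'$-lift $F'$ of $G$. We show that $l'=1$. Write $[x]$ for the image in $F'$ of a vertex $x$ of $F-K$, and keep the name $t_y$ for the image of $t_y$. Call a walk $y_0\dots y_r$ in $G$ \emph{bad} if its ends are decided, its inner vertices are not, and $\eps_{y_r}\neq(-1)^r\eps_{y_0}$. A bad walk exists: take a closed walk of odd length from a decided vertex, and cut it at every visit to a decided vertex. One of the pieces must be bad.

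\begin{claim}\label{claim:bad}
Every bad walk $y_0\dots y_r$ has a lift $x_0\dots x_r$ in $F-K$ with $x_0,x_r\in N(K)$. In particular, its lift in $F'$ that starts at $t_{y_0}$ ends at $t_{y_r}$.
\end{claim}
\begin{proof}[Proof of claim]
The lifts of the walk in $F$ define a bijection $F_{y_0}\to F_{y_r}$. The sets $S_{y_0}$ and $S_{y_r}$ have more than $l/2$ elements each, so some lift starts in $S_{y_0}$ and ends in $S_{y_r}$. None of its inner vertices lies in $N(K)$. So if the lift met $K$, all of its inner vertices would lie in $K$, and each of its edges would meet $K$. The signs would then alternate along it, which is impossible for a bad walk.
\end{proof}

Fix a bad walk $y_0\dots y_r$ and a lift $x_0\dots x_r$ as in Claim~\ref{claim:bad}.

\begin{claim}\label{claim:section}
Let $0\leq i<k<r$. If $y_i=y_k$, then $[x_i]=[x_k]$. If $y_iy_k\in E(G)$, then $[x_i][x_k]\in E(F')$.
\end{claim}
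\begin{proof}[Proof of claim]
Let $P=y_0\dots y_k$. Let $P'=y_0\dots y_i$ in the first case, and $P'=y_0\dots y_iy_k$ in the second. We must show that the lifts of $P$ and $P'$ in $F'$ that start at $t_{y_0}$ have the same end.

If the lengths of $P$ and $P'$ have the same parity, then appending $y_k\dots y_r$ to either walk gives a bad walk. Both extended lifts end at $t_{y_r}$, and the assertion follows by lifting $y_r\dots y_k$ from $t_{y_r}$. If the parities differ, then $P'$ followed by the reverse of $P$ is a bad walk. Its lift returns to $t_{y_0}$, and the assertion again follows from uniqueness of lifts.
\end{proof}

Suppose that $l'\geq2$. By Claim~\ref{claim:section}, over each edge of $G$ at most one edge of $F'$ meets $\{[x_0],\dots,[x_{r-1}]\}$. Another edge avoids this set, and it is the image of an edge of $F-K$. Hence $K'=K\cup\{x_0,\dots,x_{r-1}\}$ is sparing. It is also connected, as $x_0\in N(K)$. Every edge of $x_0\dots x_r$ meets $K'$, so the signs defined by $K'$ alternate along this walk. But $x_0$ and $x_r$ have signs $\eps_{y_0}$ and $\eps_{y_r}$, and $y_0\dots y_r$ is bad. This contradiction shows that $l'=1$, that is, $F'\cong G$.
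\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
As in the proof of Theorem~\ref{thm:zip}, we may assume that the map is an oddomorphism and that $G$ is connected and has an edge. Zips can be carried out by folds and deletions, so by Lemma~\ref{lem:reduce} we may assume that $F$ is a connected $l$-lift of $G$ with $l$ odd. If $l=1$, there is nothing to prove. Otherwise one of Lemmas~\ref{lem:bip}, \ref{lem:cycle}, and~\ref{lem:majority} applies.
\end{proof}

\section{All Contractions Can Be Performed First}\label{sec:static}
For lifts, the conclusion of Theorem~\ref{thm:static} is contained in the proof given in~\cite[Section~4]{Kri}. The alternation of operations arises from the reduction to lifts, so we avoid that reduction and work with the oddomorphism directly.

\begin{lemma}\label{lem:paths}
Let $\varphi:F\to G$ be an oddomorphism with a fixed labelling. There is a set $T=\{t_y\mid y\in V(G)\}$ of odd vertices $t_y\in F_y$ such that, for every $yw\in E(G)$, some path from $t_y$ to $t_w$ has no inner vertex in $T$ and has its first and last edges over $yw$.
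\end{lemma}
\begin{proof}
We use induction on $|V(F)|$, for all $G$ simultaneously. If every fibre has exactly one odd vertex, take these vertices. Then $t_y$ and $t_w$ are the only vertices of odd degree in $F[F_y\cup F_w]$, so a path in that graph joins them.

Otherwise, there is a connected set $K$ such that every fibre has an odd vertex outside $K$. Choose $K$ maximal. Let $o(y)\geq1$ be the number of odd vertices in $F_y\setminus K$. Let $W=\{w\mid o(w)=1\}$, and for $w\in W$ let $t_w$ be the odd vertex of $F_w\setminus K$. By maximality,
\[
N(K)\subseteq\{t_w\mid w\in W\}.
\]
Consider an edge $yw$ with $y\notin W$. No vertex of $F_y\setminus K$ has a neighbour in $K$, so the number of edges of $F-K$ over $yw$ is congruent to $o(y)$ modulo $2$. We count the same edges from $F_w$. If $w\notin W$, we get $o(y)\equiv o(w)\pmod 2$. If $w\in W$, then the vertices of $F_w\setminus K$ other than $t_w$ are even and have no neighbour in $K$, and we get
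\begin{equation}\label{eq:parity}
|N(\{t_w\})\cap(F_y\setminus K)|\equiv o(y)\pmod 2.
\end{equation}
In particular, the parity of $o$ is constant on each component of $G-W$.

Suppose that $o$ is even on some component, with vertex set $R$. Let $D=\varphi^{-1}(R)\setminus K$, which is non-empty. Deleting $D$ removes an even number of odd vertices from each fibre. Every vertex of $N(D)$ lies in $F_w\setminus K$ for some $w\in W$. For each neighbour $y\in R$ of $w$, such a vertex loses an even number of neighbours in $F_y$. For $t_w$ this is~\eqref{eq:parity}, and any other such vertex is even and loses all of its neighbours in $F_y$. Thus $F-D\to G$ is an oddomorphism with the inherited labelling, and the induction hypothesis finishes the proof.

We may therefore assume that every $o(y)$ is odd. Let $G'$ be obtained from $G$ by deleting the edges with both ends in $W$, and let $F'$ be obtained from $F-K$ by deleting the edges over them. By~\eqref{eq:parity}, $F'\to G'$ is an oddomorphism with the inherited labelling. The induction hypothesis gives a set $T$, disjoint from $K$, and suitable paths for all edges of $G'$. For $w\in W$, the vertex of $T$ over $w$ must be $t_w$.

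It remains to treat an edge $yw$ with $y,w\in W$. The component of $t_y$ in $F[F_y\cup F_w]$ contains a second odd vertex, which is $t_w$ or lies in $K$. In this graph, take a shortest path from $t_y$ to $K\cup\{t_w\}$, and similarly a shortest path from $t_w$ to $K\cup\{t_y\}$. If either joins $t_y$ to $t_w$, it is the required path. Otherwise both end in $K$. Their union with $F[K]$ is then connected and meets $T$ only in $t_y$ and $t_w$. Each of these two vertices is incident with a single edge of the union, and that edge lies over $yw$. Any path from $t_y$ to $t_w$ in the union is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Take $T$ and the paths from Lemma~\ref{lem:paths}. The inner vertices of each path lie in one component of $F-T$. After the contractions, with parallel edges retained, the path for $e\in E(G)$ consists of one or two edges that come from edges over $e$. The paths are therefore pairwise edge-disjoint.
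\end{proof}

\section{Applications to h.d.\ Closed Classes}\label{sec:app}
Combining Theorems~\ref{thm:zip} and~\ref{thm:fold} with Theorem~\ref{thm:roberson} gives two criteria.

\begin{corollary}\label{cor:closed}
Let $\F$ be a class of graphs closed under subgraphs and disjoint unions. Then $\F$ is h.d.\ closed if
\begin{enumerate}[(i)]
\item $\F$ is closed under contractions and zips, or
\item $\F$ is closed under folds.
\end{enumerate}
In particular, every class closed under lift-minors and disjoint unions is h.d.\ closed.
\end{corollary}

Condition (i) covers every class to which the split-off minor criterion of~\cite{Kri} applies. It covers many more, as the following comparison shows. Its first assertion also follows from the results of~\cite{GPKT}.

\begin{proposition}\label{prop:strict}
Every graph is a lift-minor of $K_{3,n}$ for some $n$. Every zip-minor of $K_{3,n}$ has a vertex cover of size at most three.
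\end{proposition}
\begin{proof}
Every graph is a minor of a bipartite graph $H$ of maximum degree at most three. By K\H{o}nig's theorem, $E(H)$ is a disjoint union of three matchings. Regard $V(H)$ as the large side of $K_{3,n}$, and create the $i$th matching by splitting off paths at the $i$th vertex of the small side. This proves the first assertion. The second holds because the image of a vertex cover under an identification is a vertex cover.
\end{proof}

The \emph{$2$-core} of a graph is the union of its subgraphs of minimum degree at least two.

\begin{corollary}\label{cor:core}
For every $k$, the class of graphs in which the $2$-core of each component has a vertex cover of size at most $k$ is h.d.\ closed.
\end{corollary}
\begin{proof}
The class is closed under subgraphs and disjoint unions. Let $F'$ arise from a connected graph $F$ by contracting an edge $ab$ or zipping a path $avb$. For each edge of the $2$-core of $F'$, choose an edge of $F$ from which it comes, and let $D$ be the subgraph formed by the chosen edges. Every vertex of $D$ other than $a$ and $b$ has degree at least two. The degrees of $a$ and $b$ in $D$ do not sum to one. So if one of them has degree one, then both belong to $D$, and adding the edge $ab$ or the path $avb$, respectively, gives a subgraph of minimum degree at least two. In every case, $D$ lies in the $2$-core of $F$. A vertex cover of this $2$-core therefore maps to a vertex cover of the $2$-core of $F'$, and Corollary~\ref{cor:closed}(i) applies.
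\end{proof}

For $k\geq3$, this class contains every $K_{3,n}$. Its closure under lift-minors is then the class of all graphs, so Theorem~\ref{thm:kri} gives no information about it.

\begin{example}
Let $S$ be any set of connected graphs. By Corollary~\ref{cor:closed}(ii), the graphs that fold down to no member of $S$ form an h.d.\ closed class. For $S=\{K_3\}$ we recover the familiar example of the bipartite graphs. Thus condition (ii) reaches proper classes that are not minor closed and have unbounded treewidth. By contrast, a proper class closed under lift-minors has bounded treewidth~\cite{GPKT}.
\end{example}

\section{Conclusion}
We have shown that the target of an oddomorphism is a zip-minor, and hence a lift-minor, of its source. It can also be obtained by deletions and folds alone, and it is immersed in a multigraph minor of the source.

Neither of the first two relations contains the other. The triangle is a zip-minor of $C_4$, but $C_4$ does not fold down to it. Conversely, $C_6$ folds to a $4$-cycle with a pendant edge, which is not a zip-minor of $C_6$. Since a zip is a fold followed by a deletion, a positive answer to the next question would strengthen both statements about oddomorphisms.

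\begin{question}\label{q:zip}
If $F$ has an oddomorphism to $G$, can $G$ always be obtained from $F$ by deletions and zips alone?
\end{question}

We have not been able to decide this. By Lemma~\ref{lem:reduce}, it suffices to consider odd lifts. The proof of that lemma gives a positive answer when $G$ is connected and some fibre has only one odd vertex, because the number of odd vertices in a fibre never increases. For locally surjective homomorphisms, neither contractions nor zips can be omitted from Theorem~\ref{thm:zip}. Contractions are needed for $C_6\to C_3$, and zips are needed for the lifts of $K_n$ without a $K_n$ minor discussed in~\cite[Section~3.2]{Kri}.

It would also be interesting to know whether Theorem~\ref{thm:static} has an analogue without parallel edges: is the target of an oddomorphism always immersed in a simple minor of its source?

\begin{thebibliography}{99}

\bibitem{CFI}
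J.-Y. Cai, M. F\"urer, and N. Immerman.
An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica}, 12(4):389--410, 1992.

\bibitem{Certik}
M. \v{C}ert\'ik.
Minimum orders of clique oddomorphism counterexamples.
arXiv:2610.33283, 2026.

\bibitem{CKNNS}
M. Chudnovsky, G. Kalai, E. Nevo, I. Novik, and P. Seymour.
Bipartite minors.
\emph{Journal of Combinatorial Theory, Series B}, 116:219--228, 2016.

\bibitem{CE}
C. R. Cook and A. B. Evans.
Graph folding.
\emph{Congressus Numerantium}, 23:305--314, 1979.

\bibitem{Dvorak}
Z. Dvo\v{r}\'ak.
On recognizing graphs by numbers of homomorphisms.
\emph{Journal of Graph Theory}, 64(4):330--342, 2010.

\bibitem{GW}
M. Ga\l{}\k{a}zka and H. Wdowicka.
Detecting $K_{2,t}$ minors with two homomorphism counts.
arXiv:2612.19347, 2026.

\bibitem{GPKT}
P. A. Golovach, D. Paulusma, M. Kami\'nski, and D. M. Thilikos.
Lift-contractions.
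\emph{European Journal of Combinatorics}, 35:286--296, 2014.

\bibitem{JMQY}
A. Jim\'enez, B. Moore, D. A. Quiroz, and Y. Yoo.
Homomorphism counting for immersion-closed classes is not isomorphism.
arXiv:2602.08738, 2026.

\bibitem{Kri}
A. \'A. Kristj\'ansson.
Oddomorphisms, split-off minors, and the Strong Roberson Conjecture.
arXiv:2607.03405, 2026.

\bibitem{KriCounter}
A. \'A. Kristj\'ansson.
Counterexamples to the Strong Roberson Conjecture.
Preprint, 2026.

\bibitem{Weak}
A. Kristj\'ansson, B. Moore, D. Neuen, D. E. Roberson, T. Seppelt, and B. Young.
Oddomorphing a vortex: a proof of the Weak Roberson Conjecture.
arXiv:2612.30944, 2026.

\bibitem{Lovasz}
L. Lov\'asz.
Operations with structures.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:321--328, 1967.

\bibitem{MR}
L. Man\v{c}inska and D. E. Roberson.
Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs.
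In \emph{Proceedings of FOCS 2020}, pages 661--672, 2020.

\bibitem{NS}
D. Neuen and T. Seppelt.
Distinguishing graphs by counting homomorphisms from sparse graphs.
In \emph{Proceedings of LICS 2026}, pages 75:1--75:29, 2026. Full version: arXiv:2601.18602.

\bibitem{Roberson}
D. E. Roberson.
Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree.
arXiv:2206.10321, 2022.

\bibitem{Stallings}
J. R. Stallings.
Topology of finite graphs.
\emph{Inventiones Mathematicae}, 71:551--565, 1983.

\end{thebibliography}

\end{document}
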